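# Curvature identities, a natural ∂∂̄-lemma, and Lovelock theorems for Kähler metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilkey, Park and Sekigawa classified the Hermitian 2-tensor valued Kähler curvature identities in the critical dimension and showed that they are Euler–Lagrange tensors. We classify the identities of every tensor type in every dimension. We also prove a converse to their variational theorem: their tensors span all second-order Euler–Lagrange tensors, and all second-order tensors with vanishing double divergence. The main tool is a ∂∂̄-lemma for natural forms, valid in every dimension and weight. Its top-degree case extends a theorem of Alexakis and Hirachi. Finally, we classify the natural variational equations for Kähler potentials.

## 1. Introduction

### 1.1 Notation

Fix a complex dimension $m\ge1$. Write $\omega=ig_{a\bar b}dz^a\wedge d\bar z^b$ for the Kähler form, $R$ for the curvature tensor, and $\mathsf R$ for $i$ times the curvature form of $T^{1,0}$.

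A *natural tensor* is a complex linear combination of contractions of products of $g$ and the tensors $\nabla^jR$, split into types. Two such expressions are identified if they agree on all Kähler manifolds of dimension $m$. The *weight* counts derivatives of the metric, so $\nabla^jR$ has weight $j+2$. Let $\mathcal N=\bigoplus\mathcal N^{p,q}$ be the space of natural forms.

A *second-order tensor* is one given in unitary frames by a smooth $U(m)$-equivariant function of $R$. This function need not be polynomial.

Let $\mathcal I_k$ be the space of conjugation-invariant homogeneous polynomials of degree $k$ on $m\times m$ matrices. We identify these with symmetric $k$-linear forms. For $k\le m$, $\dim\mathcal I_k$ is the partition number $\rho(k)$. Let $c_k\in\mathcal I_k$ be the $k$-th elementary symmetric function of the eigenvalues. Put
$$\mathcal C^{p,p}=\operatorname{span}\{\Phi(\mathsf R)\wedge\omega^{p-k}:\Phi\in\mathcal I_k,\ 0\le k\le p\},\qquad \mathcal C=\bigoplus_p\mathcal C^{p,p}.$$

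For $k+p\le m$, let $\Xi_p(\Phi)$ be the $(p,p)$-form obtained by contracting $\Phi(\mathsf R)$ into $\omega^{k+p}/(k+p)!$. It is a nonzero constant multiple of $*(\Phi(\mathsf R)\wedge\omega^{m-k-p})$. We identify $(1,1)$-forms with Hermitian symmetric 2-tensors. Then $\Xi_1$ is, up to normalization, the *transgression* of [GPS].

For $p\ge q$ and $0\le n<m$, let $\mathcal K^{p,q}_k(n)$ be the space of *curvature identities in dimension $n$*. Its elements are the natural tensors of weight $2k+p-q$, with $p$ holomorphic and $q$ antiholomorphic lower indices, whose value on $M^n\times\mathbb C^{m-n}$ always pulls back to zero on $M^n$. No index symmetry is assumed. No other weights occur for this tensor type (§7).

### 1.2 Previous results

* Gilkey [G1] proved $\mathcal K_k^{0,0}(k-1)=\Xi_0(\mathcal I_k)$.
* Gilkey, Park and Sekigawa [GPS, Theorems 1.2 and 1.3] proved $\mathcal K^{1,1}_k(k)=\Xi_1(\mathcal I_k)$, and that $\Xi_1(\Phi)$ is an Euler–Lagrange tensor of $\int\Xi_0(\Phi)\,dv$. Park [P] treated indefinite signature.
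* Critical identities with more indices are known in Riemannian geometry [NN] and Fedosov geometry [GMN].
* Alexakis and Hirachi [AH] considered a natural scalar of weight $2k$ whose integral depends only on the Kähler class in some dimension $m\ge k-1$. They proved that it is a Chern polynomial plus a natural divergence, in all dimensions. Their theorem does not cover scalars that have this property only in dimensions $m<k-1$.
* Bott–Chern forms give functionals on Kähler potentials, by Donaldson's construction [D]. Examples are the higher K-energies of Bando and Mabuchi, whose gradients are $c_k(\mathsf R)\wedge\omega^{m-k}$ up to normalization [BM, W].

The Riemannian models for our results are the theorems of Lovelock [L], Gilkey [G2] and Anderson [A]. They do not apply here, because our hypotheses concern only Kähler metrics and Kähler variations.

### 1.3 New results

**Theorem 1 (all identities).** *Let $k\ge1$, $p\ge q\geq0$ and $0\le n<m$.*

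*(a) $\mathcal K^{p,q}_k(n)\ne0$ if and only if $n<k+q$.*

*(b) $\mathcal K^{p,q}_k(n)$ is spanned by contractions containing a generalized Kronecker delta of size $n+1$. Its exact decomposition is given by (7.1).*

*(c) If $m\ge k+p$, then $\Xi_p:\mathcal I_k\to\mathcal K^{p,p}_k(k+p-1)$ is an isomorphism.*

The case $p=1$ of (c) is [GPS, Theorem 1.2]. The next theorem characterizes the same tensors within a single dimension, and gives the converse of [GPS, Theorem 1.3].

**Theorem 2 (Kähler Lovelock theorem).**

*(a) A second-order $(p,q)$-form $\alpha$ with $p,q<m$ satisfies $\partial\bar\partial\alpha=0$ if and only if $\alpha\in\mathcal C$.*

*(b) For a second-order symmetric 2-tensor $T$, the following are equivalent.*

1. *$T=\sum_{k=0}^{m-1}\Xi_1(\Phi_k)$ with $\Phi_k\in\mathcal I_k$.*
2. *$\operatorname{div}T=0$.*
3. *$\operatorname{div}\operatorname{div}T=0$.*
4. *For some $L\in\mathcal N^{m,m}$, of any differential order, $\frac d{dt}\big|_0\int_ML(g+th)=\int_M\langle T,h\rangle\,dv$ for all Kähler variations on compact manifolds.*

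*In case 4, necessarily $L\in\mathcal C+d\mathcal N$.*

These tensors form a space of dimension $\rho(0)+\dots+\rho(m-1)$, compared with $m$ in Lovelock's theorem in real dimension $2m$.

For forms of arbitrary differential order we prove the following.

**Theorem 3 (natural ∂∂̄-lemma).** *In every dimension and weight, the following hold for $\alpha\in\mathcal N^{p,q}$.*

*(a) If $p<m$ and $\partial\alpha=0$, then $\alpha\in\mathcal C\oplus\partial\mathcal N$. The conjugate statement also holds.*

*(b) If $p,q<m$ and $d\alpha=0$, then $\alpha\in\mathcal C\oplus\partial\bar\partial\mathcal N$.*

*(c) If $p,q<m$ and $\partial\bar\partial\alpha=0$, then $\alpha\in\mathcal C\oplus(\partial\mathcal N+\bar\partial\mathcal N)$.*

*(d) If $p=q=m$ and $\int_M\alpha$ depends only on the Kähler class for each compact $M$, then $\alpha\in\mathcal C\oplus d\mathcal N$.*

*Moreover, (e) every closed natural form of total degree less than $2m$ lies in $\mathcal C\oplus d\mathcal N$.*

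Part (b) with $p=q=m-1$ describes all divergence-free natural Hermitian 2-tensors. Part (d) covers the range $m<k-1$ excluded in [AH]. It also implies their theorem. Indeed, if $m\ge k-1$, the error in the decomposition in a higher dimension is an identity, so by Theorem 1 it is zero or a Chern polynomial.

Finally, let $D_\psi$ denote the derivative along $\omega+ti\partial\bar\partial\psi$, where $\psi$ has compact support in a coordinate ball. Call an $(m,m)$-form $E(g)$ *variational* if, for every $g$,
$$\int\psi_0\,D_{\psi_1}E=\int\psi_1\,D_{\psi_0}E.$$
On a compact manifold, this says that $E$ is the gradient of a functional on Kähler potentials. For $L\in\mathcal N^{m,m}$, and for $\Phi\in\mathcal I_k$ with $0\le k\le m+1$, define natural $(m,m)$-forms $\mathcal E(L)$ and $E_\Phi$ by
$$\int\psi\,\mathcal E(L)=\int D_\psi L,$$
$$\int\psi E_\Phi=\int\Big[(m+1-k)\,\psi\,\Phi(\mathsf R)\wedge\omega^{m-k}-k\,\Phi(\operatorname{Hess}\psi,\mathsf R,\dots,\mathsf R)\wedge\omega^{m+1-k}\Big].$$
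Here $\operatorname{Hess}\psi=(g^{b\bar c}\psi_{a\bar c})$, and terms with zero coefficient are omitted.

**Theorem 4 (all variational equations).**

*(a) The space of variational natural $(m,m)$-forms is*
$$\mathcal E(\mathcal N^{m,m})\oplus\bigoplus_{k=0}^{m+1}\{E_\Phi:\Phi\in\mathcal I_k\},$$
*and $\Phi\mapsto E_\Phi$ is injective.*

*(b) A second-order $(m,m)$-form is variational if and only if it is a linear combination of the forms $c_k(\mathsf R)\wedge\omega^{m-k}$, $0\le k\le m$.*

Thus, modulo integrals of natural densities, the Bott–Chern functionals are the only functionals with natural gradient. For $m=1$ they are the Aubin–Yau, Mabuchi and Liouville functionals.

To my knowledge, Theorems 1–4 are new apart from the cases and implications listed in §1.2. Theorem 1 uses classical invariant theory in the manner of [NN]. Induction on the lowest-degree term is used as in [AH], and the passage to polynomial symbols is standard for null Lagrangians [BCO]. The main new step is §3. We use the first fundamental theorem of invariant theory and Schur–Weyl duality as in [GW].

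## 2. Symbols

We use two standard facts.

**Normal coordinates** ([GPS, §2]; see also [AH, §2.1]). At any point, and to any finite order, there are holomorphic coordinates, unique up to $U(m)$, in which the metric has potential
$$|z|^2+\sum_{|A|,|B|\ge2}u_{A\bar B}\frac{z^A\bar z^B}{A!\,B!}.$$
Finitely many $u_{A\bar B}$ can be prescribed arbitrarily, subject to reality, even on a compact torus. Natural tensors are exactly the $U(m)$-equivariant polynomials in the $u_{A\bar B}$.

The tensor $u^{(a,b)}$ of coefficients with $|A|=a$, $|B|=b$ has weight $a+b-2$. With a suitable sign convention, $R=u^{(2,2)}$ and $\nabla^{1,0}R=u^{(3,2)}$.

**Chern numbers** [GPS, Lemma 1.1]. If $k\le m$ and $0\ne\Phi\in\mathcal I_k$, then $\int_X\Phi(\mathsf R)\neq0$ for some $k$-dimensional product $X$ of projective spaces.

Multiplying $X$ by a torus shows that $\Phi(\mathsf R)\wedge\omega^{p-k}\notin\partial\mathcal N+\bar\partial\mathcal N$ for $k\le p\le m$. Rescaling the metric separates weights. Hence the sums in Theorem 3 are direct, and $\Xi_p$ is injective. Rescaling also lets us treat natural forms one weight at a time in all the proofs.

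The *degree* of a natural tensor is the least degree in $u$ of its monomials. A nonzero natural tensor of weight $N$ has degree at most $N/2$.

For real $\varphi\in C_c^\infty(\mathbb C^m)$, let $g_{t\varphi}$ have potential $|z|^2+t\varphi$. Normal coordinates $w$ at $x$ can be chosen with $z-x=w+th(w)+O(t^2)$, where $h$ is holomorphic. To first order in $t$, this substitution creates no terms of bidegree $(a,b)$ with $a,b\geq2$. Therefore
$$u_{A\bar B}=t\,\partial_A\bar\partial_B\varphi(x)+O(t^2).$$
If $\alpha$ has degree at least $\ell$, it follows that
$$\alpha(g_{t\varphi})=t^\ell\alpha_\ell(\varphi,\dots,\varphi)+O(t^{\ell+1}).\tag{2.1}$$
Here $\alpha_\ell$ is a symmetric $\ell$-linear differential operator with constant coefficients. It vanishes exactly when $\alpha$ has degree greater than $\ell$. The expansion is smooth in $x$ and in any parameters of $\varphi$.

Let $V$ have basis $\xi_1,\dots,\xi_m$, standing for the $\partial/\partial z^a$, and let $V^*$ have the dual basis $dz^a$. Set
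$$P=\operatorname{Sym}V,\qquad I=\bigoplus_{d\ge2}\operatorname{Sym}^dV,\qquad J=I^{\otimes\ell}\subset P^{\otimes\ell}=\mathbb C[\xi^1,\dots,\xi^\ell].$$
A subscript $d$ on such a space denotes its part of polynomial degree $d$. Also set
$$\sigma_a=\sum_j\xi^j_a,\qquad \mathfrak s=(\sigma_1,\dots,\sigma_m)\subset P^{\otimes\ell},\qquad\theta^j=\sum_a\xi^j_a\,dz^a.$$

For a $P$-module $Y$, let $K(Y)=Y\otimes\Lambda^\bullet V^*$ with differential $\partial=\sum_a\xi_a\,dz^a\wedge$, and write $H^p(Y)$ for its cohomology. On tensor products, $\xi_a$ acts by the Leibniz rule. Thus the differential of $K(J)$ is $(\theta^1+\dots+\theta^\ell)\wedge$.

In $\alpha_\ell$, replace derivatives of the $j$-th argument by $\xi^j,\bar\xi^j$, regarded as independent variables. The result is the *symbol* of $\alpha$ in degree $\ell$. Put $G=U(m)\times\mathfrak S_\ell$. Then:

**(S1)** The symbols of natural forms are exactly the $G$-invariants of $K(J)\otimes\overline{K(J)}$. Polynomial bidegree $(a,b)$ corresponds to weight $a+b-2\ell$.

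**(S2)** By (2.1), $\partial$ and $\bar\partial$ act on symbols as the differentials of the two factors.

**(S3)** If $\int\alpha_\ell(\varphi,\dots,\varphi)=0$ for all $\varphi$, the symbol lies in the ideal generated by the $\sigma_a$ and $\bar\sigma_a$. To see this, polarize and integrate all derivatives off the first argument.

**(S4)** Let $X_j$ be the matrix $(\xi^j_a\bar\xi^j_b)$. For $\Phi\in\mathcal I_\ell$, the symbol of $\Phi(\mathsf R)\wedge\omega^{p-\ell}$ is a nonzero constant times
$$\Phi(X_1,\dots,X_\ell)\,\Gamma^p_\ell,\qquad\Gamma_\ell^p=\theta^1\wedge\bar\theta^1\wedge\dots\wedge\theta^\ell\wedge\bar\theta^\ell\wedge\omega^{p-\ell}.$$
The form $\Gamma^p_\ell$ is nonzero when $\ell\le p\le m$.

## 3. The Koszul complex

Fix $\ell\ge1$. Let $W^p\subset K^p(J)$ be the image of the map
$$\kappa:V^{\otimes\ell}\otimes\Lambda^{p-\ell}V^*\to K^p(J),$$
$$\kappa(v_1\otimes\dots\otimes v_\ell\otimes\beta)=v_1(\xi^1)\cdots v_\ell(\xi^\ell)\,\theta^1\wedge\dots\wedge\theta^\ell\wedge\beta.$$
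It is zero for $p<\ell$. Put $W=\bigoplus_pW^p$. Clearly $\partial W=0$.

**Lemma 3.1.** *We have $H^p(P^{\otimes\ell})=0$ for $p<m$, and $H^m(P^{\otimes\ell})=(P^{\otimes\ell}/\mathfrak s)\otimes\Lambda^mV^*$. For every $p\leq m$, the kernel of $H^p(J)\to H^p(P^{\otimes\ell})$ consists exactly of the classes of elements of $W^p$.*

*Proof.* Let $Y$ be a $P$-module on which $\xi_a$ acts by $\eta_a$. On $P\otimes Y=Y[\xi]$, the substitution $\xi\mapsto\xi-\eta$ is an automorphism that converts the action $\xi_a+\eta_a$ into $\xi_a$. The ordinary Koszul complex therefore gives
$$H^p(P\otimes Y)=0\quad(p<m),\qquad H^m(P\otimes Y)=Y\otimes\Lambda^mV^*,\tag{3.1}$$
naturally in $Y$. This proves the first assertion. It also shows that $H^m(P\otimes I^{\otimes(\ell-1)})\to H^m(P^{\otimes\ell})$ is injective.

Let $Q=P/I$, which is $\mathbb C\oplus V$ as a graded space. Put $Y_j=Q^{\otimes j}\otimes I^{\otimes(\ell-j)}$. The exact sequences
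$$0\to Y_{j-1}\to Q^{\otimes(j-1)}\otimes P\otimes I^{\otimes(\ell-j)}\to Y_j\to0$$
give connecting maps $\delta_j:H^{r-1}(Y_j)\to H^r(Y_{j-1})$. By (3.1), these are onto for $r<m$. For $j=1$ and $r=m$, the image is the kernel of $H^m(J)\to H^m(P^{\otimes\ell})$. So, for every $p\le m$, the kernel in the lemma is the image of
$$\delta_1\cdots\delta_\ell:H^{p-\ell}(Q^{\otimes\ell})\to H^p(J).$$

All these maps preserve the grading by polynomial degree minus form degree. On the source, this grading is at most $\ell-(p-\ell)=2\ell-p$. On the target, it is at least $2\ell-p$. Hence only the cocycles $v_1\otimes\dots\otimes v_\ell\otimes\beta$ with all $v_j\in V$ contribute.

We compute their images. To apply $\delta_j$, lift $v_j$ from $Q$ to $P$ and wedge with $\sum_r\theta^r$. The terms with $r<j$ vanish because $V\cdot V=0$ in $Q$. Those with $r>j$ vanish because the factor $\theta^r$ is already present. So $\delta_j$ inserts $\theta^j$, and the composite is $\kappa$. ∎

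We suppress the factor $\Lambda^mV^*$ in top degree. The case $p=m$ of the lemma then says
$$J\cap\mathfrak s=W^m+\mathfrak sJ.\tag{3.2}$$

**Lemma 3.2.** *Every $U(m)$-equivariant map $h:W^p\to K^q(J)$ has image in $W$.*

*Proof.* Decompose $V^{\otimes\ell}\otimes\Lambda^{p-\ell}V^*=D_0\oplus D_1$ orthogonally, where $D_0$ is the common kernel of the $\ell$ contractions. Then $D_1$ is the sum of the images of the adjoint maps, which insert $\sum_a\xi_a\otimes dz^a$. Under $\kappa$, such an insertion produces a repeated $\theta^j$. Thus $\kappa(D_1)=0$ and $W^p=\kappa(D_0)$.

Consider the component of $h\kappa$ in
$$\operatorname{Sym}^{d_1}V\otimes\dots\otimes\operatorname{Sym}^{d_\ell}V\otimes\Lambda^qV^*,\qquad d_j\ge2.$$
By the first fundamental theorem, it is a linear combination of maps that contract some input indices, insert identity tensors, and permute indices. A map that contracts input indices vanishes on $D_0$. Each remaining map has the form
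$$v_1\otimes\dots\otimes v_\ell\otimes\beta\mapsto\pm\prod_rv_r(\xi^{f(r)})\;\theta^{j_1}\wedge\dots\wedge\theta^{j_s}\wedge\beta$$
for a self-map $f$ of $\{1,\dots,\ell\}$.

If this map is nonzero, the indices $j_1,\dots,j_s$ are distinct. Hence $2\le d_j\le|f^{-1}(j)|+1$ for every $j$. It follows that $f$ is a bijection and that every $\theta^j$ occurs. So the image lies in $W^p$. ∎

By complete reducibility, $W$ is therefore a sum of full $U(m)$-isotypic components of $K(J)$. Let $A$ be the sum of the other components. It is a $G$-stable subcomplex, graded by form degree and by polynomial degree, and $K(J)=W\oplus A$. Lemma 3.1 gives
$$H^p(A)=0\quad(p<m),\qquad H^m(A)\hookrightarrow H^m(P^{\otimes\ell}),\tag{3.3}$$
where $H^p(A)$ is the cohomology of the complex $A$. Schur's lemma gives a splitting of double complexes
$$\big(K(J)\otimes\overline{K(J)}\big)^G=(W\otimes\bar W)^G\oplus(A\otimes\bar A)^G.\tag{3.4}$$

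**Lemma 3.3.** *The space $(W^p\otimes\overline{W^q})^G$ is zero for $p\ne q$. For $p=q\geq\ell$, it consists of the symbols of the forms $\Phi(\mathsf R)\wedge\omega^{p-\ell}$, $\Phi\in\mathcal I_\ell$.*

*Proof.* A $U(m)$-invariant is the image of an invariant under $\kappa\otimes\bar\kappa$. It is therefore a combination of images of complete pairings of indices.

Pairing $V$ with $V^*$, or $\bar V$ with $\bar V^*$, produces a repeated $\theta^j$ or $\bar\theta^j$ and gives zero. The remaining pairings match $V$ with $\bar V$ and $V^*$ with $\bar V^*$. They require $p=q$ and give multiples of
$$\prod_j\Big(\sum_a\xi_a^j\bar\xi_a^{\pi(j)}\Big)\,\Gamma^p_\ell,\qquad\pi\in\mathfrak S_\ell.$$
The coefficient is a product of traces of products of the $X_j$, with one trace for each cycle of $\pi$. Averaging over $\mathfrak S_\ell$ turns it into $\Phi(X_1,\dots,X_\ell)$ for some $\Phi\in\mathcal I_\ell$. Now use (S4). ∎

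## 4. Proof of Theorem 3

We prove (d), for $\alpha$ of weight $2k$, under the weaker hypothesis
$$\int_{\mathbb C^m}\big(\alpha(g_{t\varphi})-\alpha(g_0)\big)=O(t^{k+1})\quad\text{for all }\varphi\in C_c^\infty(\mathbb C^m).\tag{$*$}$$
The hypothesis of (d) implies $(*)$, as one sees by placing the support of $\varphi$ in a flat torus. We will use this stronger form of (d) in §§5–6.

Let $\alpha$ have a single weight and satisfy one of the five hypotheses. Forms of weight zero are polynomials in $\omega$, so assume that $\alpha$ has degree $\ell\ge1$. Split its symbol as $w+a$ according to (3.4). By Lemma 3.3, $w$ is the symbol of some $c\in\mathcal C$. We treat $a$ using (S2) and (3.3).

* **(a)** The complex $A$ is exact in degree $p$, so $a\in\partial A\otimes\bar A$.
* **(b)** Here $\partial a=\bar\partial a=0$, so $a\in\ker\partial\otimes\ker\bar\partial$. In bidegree $(p,q)$ this space is $\partial A\otimes\bar\partial\bar A$.
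* **(c)** The kernel of $\partial\otimes\bar\partial$ is $\ker\partial\otimes\bar A+A\otimes\ker\bar\partial$. Hence $a\in\partial A\otimes\bar A+A\otimes\bar\partial\bar A$.
* **(d)** Since $\ell\le k$, $(*)$ and (S3) show that $w+a$ maps to zero in $H^m(P^{\otimes\ell})\otimes\overline{H^m(P^{\otimes\ell})}$. So does $w$, by Lemma 3.1. By (3.3), $a$ is then zero in $H^m(A)\otimes\overline{H^m(A)}$. Hence $a\in\partial A\otimes\bar A+A\otimes\bar\partial\bar A$.
* **(e)** By the Künneth formula, the total complex $A\otimes\bar A$ is exact below degree $2m$.

In each case $a=\mathsf Db$, where $\mathsf D$ is the operator in the desired conclusion. In case (c), $b$ is a pair and $\mathsf D(b_1,b_2)=\partial b_1+\bar\partial b_2$.

Average $b$ over $G$ and take its component of the appropriate weight. By (S1), it is the symbol of a natural form, or pair of forms, $\beta$. The form $\alpha-c-\mathsf D\beta$ has the same weight as $\alpha$, satisfies the same hypothesis, and has larger degree. The degree is bounded by half the weight, so after finitely many steps the remainder is zero. ∎

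## 5. Proof of Theorem 2

The complexified space of Kähler curvature tensors is $\operatorname{Sym}^2V^*\otimes\operatorname{Sym}^2\bar V^*$. It is spanned by the tensors $x^2\bar y^2$ with $x,y\in V^*$. We extend derivatives of functions of $R$ complex multilinearly.

**Part (a).** Elements of $\mathcal C$ are closed. Conversely, suppose $\alpha=f(R)$ and $\partial\bar\partial\alpha=0$. We first show that $f$ is a polynomial.

The form $\partial\bar\partial\alpha$ is an affine function of $u^{(3,3)}$, which can be varied with the other coefficients fixed. Its linear part therefore vanishes, and so does the complexification of that linear part. Evaluating on $x^3\bar y^3$ gives
$$x\wedge\bar y\wedge Df(R)[x^2\bar y^2]=0\quad\text{for all }R,x,y.$$
Differentiating in $R$ shows that the form $D^rf(R)[x_1^2\bar y_1^2,\dots,x_r^2\bar y_r^2]$ is annihilated by wedging with each $x_j\wedge\bar y_j$.

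Take $r=m^2$. For generic choices, the forms $x_j\wedge\bar y_j$ span $\Lambda^{1,1}$. A $(p,q)$-form with $p,q<m$ that is annihilated by all of $\Lambda^{1,1}$ is zero. By continuity $D^rf=0$, so $f$ is a polynomial.

By rescaling, we may assume that $f$ is homogeneous of degree $k\ge1$. Its symbol $w+a$ has polynomial bidegree $(2k,2k)$. Case (c) of §4 gives $a\in\partial A\otimes\bar A+A\otimes\bar\partial\bar A$. But $\partial A$ lies in polynomial degrees greater than $2k$. Hence $a=0$, and $\alpha\in\mathcal C$ by Lemma 3.3.

**Part (b).** Scalar unitary matrices fix $R$, so $T$ has type $(1,1)$. Let $\tau=f(R)$ be the $(m-1,m-1)$-form defined by $\langle T,h\rangle\,dv=\tau\wedge\omega_h$, where $\omega_h$ is the $(1,1)$-form of $h$. Conditions 1, 2 and 3 say respectively that $\tau\in\mathcal C$, $d\tau=0$ and $\partial\bar\partial\tau=0$. They are equivalent by (a).

The implication $1\Rightarrow4$ is [GPS, Theorem 1.3]. It also follows directly: the class of $\Phi(\mathsf R)$ is independent of the metric, so
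$$\frac d{dt}\Big|_0\int_M\Phi(\mathsf R_t)\wedge\omega_t^{m-k}=(m-k)\int_M\Phi(\mathsf R)\wedge\omega^{m-k-1}\wedge\omega_h.$$

Now assume 4. Taking $\omega_h=i\partial\bar\partial\psi$ gives $\mathcal E(L)=i\partial\bar\partial\tau$. This holds for all Kähler metrics, since every jet occurs on a torus.

Write $L=\sum L_k$ with $L_k$ of weight $2k$. Replacing $g$ by $g/s$ gives
$$\sum_ks^k\mathcal E(L_k)=i\partial\bar\partial\big(f(sR)\big)\qquad(s>0).$$
Compare Taylor coefficients at $s=0$. This gives $\mathcal E(L_k)=i\partial\bar\partial(f_k(R))$, where $f_k$ is the degree $k$ Taylor term of $f$. Therefore
$$\frac d{dt}\int\big(L_k(g_{t\varphi})-L_k(g_0)\big)=\int\varphi\,\mathcal E(L_k)(g_{t\varphi})=O(t^k).$$
So $L_k$ satisfies $(*)$, and $L\in\mathcal C+d\mathcal N$ by §4. Hence $i\partial\bar\partial\tau=\mathcal E(L)=0$, which is condition 3. ∎

## 6. Proof of Theorem 4

### 6.1 The listed forms are variational

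For $\mathcal E(L)$, this is the symmetry of second derivatives.

For $E_\Phi$, it is Donaldson's computation [D], which we recall. Let $H$ be a Hermitian metric on a holomorphic bundle, with curvature $F$. Let $\Psi$ be an invariant symmetric $(m+1)$-linear form. On compactly supported variations, consider the one-form
$$\dot H\mapsto\int\Psi(H^{-1}\dot H,F,\dots,F).$$
For a two-parameter family, put $a=H^{-1}\partial_sH$ and $b=H^{-1}\partial_tH$. Then
$$\partial_sb-\partial_ta=[b,a],\qquad\partial_sF=\bar\partial\partial_Ha,\qquad(\bar\partial\partial_H+\partial_H\bar\partial)a=[F,a].$$
By Stokes' theorem and the Bianchi identity, the exterior derivative of the one-form is
$$\int\Big[\Psi([b,a],F,\dots,F)+m\Psi(b,[F,a],F,\dots,F)\Big].$$
This vanishes by invariance of $\Psi$.

Apply this to $H=e^{-\phi}\oplus g$ on $\mathcal O\oplus T^{1,0}$, where $\omega=i\partial\bar\partial\phi$, with $\Psi(x\oplus X)=x^{m+1-k}\Phi(X)$ on block diagonal matrices. The one-form is a nonzero constant times $\int\psi E_\Phi$. So $E_\Phi$ is variational.

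We also need the identity
$$E_{c_k}=(m+1-k)\,c_k(\mathsf R)\wedge\omega^{m-k}\qquad(0\le k\le m).\tag{6.1}$$
For $k\ge1$, the form $c_k(\operatorname{Hess}\psi,\mathsf R,\dots,\mathsf R)\wedge\omega^{m+1-k}$ is a constant times
$$\delta^{a_1\dots a_k}_{b_1\dots b_k}\,\delta^{e_2\dots e_k}_{f_2\dots f_k}\,\psi_{a_1\bar b_1}\prod_{j=2}^ku_{a_je_j\bar b_j\bar f_j}\;\omega^m.$$
The first delta comes from $c_k$ and the second from the wedge product. The symmetry of $u$ lets us exchange their roles. So the expression is also a constant times $i\partial\bar\partial\psi\wedge c_{k-1}(\mathsf R)\wedge\omega^{m-k}$, whose integral is zero. This proves (6.1).

### 6.2 Two algebraic facts

**Lemma 6.1.** *Let $Z=J\cap\mathfrak s^2$. Then*
$$Z_{2\ell}\subset W^m,\qquad Z_{2\ell+1}\subset\sum_a\sigma_aW^m,\qquad Z_d\subset\mathfrak s^2J\quad(d\ge2\ell+2).$$

*Proof.* The space $W^m$ lies in degree $2\ell$, and $\mathfrak sJ$ lies in higher degrees. So (3.2) gives the first inclusion.

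For $f\in Z_d$ with $d>2\ell$, (3.2) gives $f=\sum\sigma_af_a$ with $f_a\in J_{d-1}$. The $\sigma_a$ are part of a linear coordinate system, so $f\in\mathfrak s^2$ forces every $f_a\in\mathfrak s$. Now apply (3.2) to each $f_a$. ∎

**Lemma 6.2.** *Let $\Phi\in\mathcal I_k$, $k\ge2$. If $\Phi(X,X,X_3,\dots,X_k)=0$ for all rank one matrices $X,X_3,\dots,X_k$, then $\Phi$ is a multiple of $c_k$. In particular, $\Phi=0$ if $k>m$.*

*Proof.* The restriction of $\Phi$ to diagonal matrices is a symmetric polynomial in which no monomial contains a repeated variable. This restriction determines $\Phi$. ∎

### 6.3 The listed forms span

Let $E\neq0$ be natural and variational, of weight $2k$. If $k=0$, it is a multiple of $E_{c_0}$. Otherwise let $\ell$ be its degree, so $1\le\ell\le k$. Its symbol $e$ lies in $J_d\otimes\bar J_d$, where $d=k+\ell$.

Apply the variational condition at $g_{t\varphi}$ and take the coefficient of $t^{\ell-1}$. By (2.1) and polarization, the functional
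$$\int\psi_0\,E_\ell(\psi_1,\dots,\psi_\ell)$$
is symmetric in all $\ell+1$ arguments. Put $\xi^0=-\sigma$ and $\bar\xi^0=-\bar\sigma$, and define $X_0$ and $\theta^0$ accordingly. After integration by parts, the symmetry says that $e$ is invariant under all permutations of the pairs $(\xi^j,\bar\xi^j)$, $0\le j\le\ell$.

Every monomial of $e$ has degree at least two in $\xi^1$ and in $\bar\xi^1$. Exchanging $0$ and $1$ gives $e\in\mathfrak s^2\otimes\bar{\mathfrak s}^2$. Hence $e\in Z_d\otimes\bar Z_d$. We apply Lemma 6.1 in three cases.

**Case $\ell\le k-2$.** Here $Z_d\subset\mathfrak s^2J$. So $e$ is obtained from an element of $(I^{\otimes(\ell+1)})_d\otimes\overline{(I^{\otimes(\ell+1)})_d}$ by substituting $\xi^0=-\sigma$ and $\bar\xi^0=-\bar\sigma$.

Average this element over $U(m)\times\mathfrak S_{\ell+1}$. It becomes the symbol of some $L\in\mathcal N^{m,m}$ of weight $2k-2$, and
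$$\int L(g_{t\varphi})=t^{\ell+1}\int\varphi\,E_\ell(\varphi,\dots,\varphi)+O(t^{\ell+2}).$$
Varying $\varphi$ shows that $\mathcal E(L)$ has degree $\ell$ and symbol $(\ell+1)e$. Subtracting $\mathcal E(L)/(\ell+1)$ from $E$ raises the degree.

**Case $\ell=k-1$.** Since $e\ne0$, we have $W^m\ne0$, so $\ell\le m$. The symbol $e$ is the image of a $U(m)$-invariant under $\kappa'\otimes\bar\kappa'$, where
$$\kappa'(v_0\otimes\dots\otimes v_\ell\otimes\beta)=v_0(\xi^0)\cdots v_\ell(\xi^\ell)\,\theta^1\wedge\dots\wedge\theta^\ell\wedge\beta,\qquad\beta\in\Lambda^{m-\ell}V^*.$$
Because $\theta^0=-\sum_{j\ge1}\theta^j$, wedging with $\theta^0$ also annihilates $\theta^1\wedge\dots\wedge\theta^\ell$. For the same reason, $\Gamma^m_\ell$ is $\mathfrak S_{\ell+1}$-invariant. The proof of Lemma 3.3 therefore applies and gives
$$e=\Phi(X_0,\dots,X_{k-1})\,\Gamma_{k-1}^m\quad\text{for some }\Phi\in\mathcal I_k.\tag{6.2}$$
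By the definition of $E_\Phi$, the right side is a nonzero constant times the symbol of $E_\Phi$ in degree $k-1$. Subtracting a multiple of $E_\Phi$ from $E$ raises the degree.

**Case $\ell=k$.** Here $e\in W^m\otimes\overline{W^m}$. By Lemma 3.3, $k\le m$ and $E=\Phi(\mathsf R)\wedge\omega^{m-k}$. If $k=1$, then $\Phi$ is a multiple of $c_1$. If $k\ge2$, the symmetry of $e$ gives
$$\Phi(X_1,X_2,\dots,X_k)=\Phi(X_0,X_2,\dots,X_k).$$
Expand $X_0=\sum_{r,s\ge1}(\xi^r_a\bar\xi^s_b)$. Different pairs $(r,s)$ give different multidegrees. The pair $(2,2)$ gives $\Phi(X_2,X_2,X_3,\dots,X_k)=0$. By Lemma 6.2 and (6.1), $E$ is a multiple of $E_{c_k}$.

Each subtraction preserves the weight and the variational property. So the process terminates, and the listed forms span.

### 6.4 Directness and injectivity

By separating weights, it suffices to show that $E_\Phi=\mathcal E(L)$ forces $\Phi=0$, where $\Phi\in\mathcal I_k$ and $L$ has weight $2k-2$. For $k=0$ this is clear, since then $L=0$.

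For $k\ge1$, the form $E_\Phi$ has degree at least $k-1$. Hence $\int(L(g_{t\varphi})-L(g_0))=O(t^k)$, which is $(*)$ in weight $2k-2$. By §4, $L\in\mathcal C+d\mathcal N$, so $E_\Phi=\mathcal E(L)=0$.

If $k\ge2$, the symbol (6.2) of $E_\Phi$ therefore vanishes. Expanding $X_0$ as above gives $\Phi(X_1,X_1,X_2,\dots,X_{k-1})=0$. So $\Phi$ is a multiple of $c_k$, as is automatic when $k=1$. Now (6.1) and $c_{m+1}=0$ give $\Phi=0$. This proves (a).

### 6.5 Second-order equations

The forms in (b) are variational by §6.1. Conversely, let $E=f(R)\,\omega^m$ be variational, with $f$ smooth. Write $f^{ab\bar c\bar d}$ for the components of $Df(R)$.

Up to terms with at most two derivatives of $\psi$, the function $D_\psi E/\omega^m$ equals $f^{ab\bar c\bar d}\nabla_a\nabla_b\nabla_{\bar c}\nabla_{\bar d}\psi$. Comparing the third-order terms of this operator and its formal transpose gives $\nabla_af^{ab\bar c\bar d}=0$.

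The tensor $\nabla^{1,0}R$ can be prescribed independently of $R$. Taking it to be $x^3\bar y^2$ gives
$$D^2f(R)[x^2\bar y^2,\;xx'\,\bar y'^{\,2}]=0\quad\text{for all }R,x,x',y,y'.$$
Differentiating in $R$, we find that $D^rf(R)[x_1^2\bar y_1^2,\dots,x_r^2\bar y_r^2]$ has zero derivative when one $x_j$ is moved in the direction of another. It is therefore unchanged when a combination of the others is added to $x_j$.

For $r=m+1$, some $x_j$ is a combination of the others and can thus be replaced by zero. Hence $D^{m+1}f=0$, and $f$ is a polynomial. Its homogeneous components are variational by rescaling, and the nonconstant ones fall under the case $\ell=k$ of §6.3. This proves (b). ∎

## 7. Proof of Theorem 1

Identify $\bar V$ with $V^*$. By §2, natural tensors of type $(p,q)$ that are homogeneous of degree $\ell$ in $u$ correspond to sums of $G$-equivariant maps
$$J_b\otimes V^{\otimes p}\to J_a\otimes V^{\otimes q}.$$
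The centre of $U(m)$ forces $b+p=a+q$. So the weight $a+b-2\ell$ equals $2k+p-q$, where $k=b-\ell\ge\ell$. Both sides have total degree $N=k+\ell+p$.

**Part (b).** Decompose into Schur functors:
$$I^{\otimes\ell}\otimes V^{\otimes r}=\bigoplus_\lambda B^\lambda_{\ell,r}\otimes S_\lambda V.$$
The multiplicity spaces $B^\lambda_{\ell,r}$ are $\mathfrak S_\ell$-modules independent of $V$. Let $\operatorname{len}\lambda$ be the number of rows of $\lambda$. Then $S_\lambda\mathbb C^n=0$ exactly when $\operatorname{len}\lambda>n$.

Restriction to dimension $n$ deletes all terms with an index greater than $n$. In other words, it composes an equivariant map with the inclusion and projection induced by $\mathbb C^n\subset\mathbb C^m$. Schur's lemma now gives
$$\mathcal K^{p,q}_k(n)\cong\bigoplus_{\ell=1}^k\ \bigoplus_{\substack{|\lambda|=k+\ell+p\\ n<\operatorname{len}\lambda\le m}}\operatorname{Hom}_{\mathfrak S_\ell}\big(B^\lambda_{\ell,p},B^\lambda_{\ell,q}\big).\tag{7.1}$$

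The source and target above are direct sums of images of symmetrizers on $V^{\otimes N}$. By Schur–Weyl duality, the equivariant endomorphisms of $V^{\otimes N}$ supported on diagrams with more than $n$ rows are spanned by the maps $\pi\circ\operatorname{Alt}_{n+1}\circ\pi'$ with $\pi,\pi'\in\mathfrak S_N$. These are the contractions containing a Kronecker delta of size $n+1$. This proves (b).

The target is a sum of tensor products of $\ell+q$ symmetric powers. By Pieri's rule, every $\lambda$ contributing to (7.1) satisfies
$$\operatorname{len}\lambda\le\ell+q\le k+q.\tag{7.2}$$

**Part (c).** Take $p=q$ and $n=k+p-1$. Then (7.2) forces $\ell=k$. So all $k$ factors are copies of $R$, and the source and target are both $(\operatorname{Sym}^2V)^{\otimes k}\otimes V^{\otimes p}$.

A nonzero alternation over $k+p$ indices must use, on each side, all $p$ free indices and exactly one index from each copy of $R$. The remaining $k$ holomorphic and $k$ antiholomorphic indices are paired by a permutation. The result is a multiple of $\Xi_p(\Phi)$, where $\Phi$ is the product of traces given by the cycles of that permutation.

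Conversely, each $\Xi_p(\Phi)$ contains such an alternation, so it is an identity in dimension $k+p-1$. Injectivity was shown in §2.

**Part (a).** If $n\ge k+q$, the space is zero by (7.1) and (7.2).

If $n<k+q$, choose $0\le k'\le k$ and $0\le q'\le q$ with $k'+q'=n+1$. Then $\Xi_{q'}(c_{k'})$ is nonzero in dimension $m$ and vanishes in dimension $n$. Multiply it by the $(k-k')$-th power of the scalar curvature, tensor with $q-q'$ copies of $g_{a\bar b}$, and apply $\nabla^{1,0}$ a total of $p-q$ times. The result lies in $\mathcal K_k^{p,q}(n)$. It is nonzero because each derivative tensors its symbol with $\sum_a\sigma_a\,dz^a\ne0$. ∎
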